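\documentclass[centertags,leqno,11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem,a4wide}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\rmfamily}
\newtheorem{rem}[thm]{Remark.}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\vspace{1ex}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
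\newcommand{\Spec}{\operatorname{Spec}}

\title{Short root elements and explicit Hilbert irreducibility\\
for a rigid $G_2$-local system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection*{Background.}
Let $S=\mathbb{A}^1\setminus\{0,1\}$ and $K=\QQ(\zeta_7)$. Dettweiler and
Reiter \cite{DR} determined the rigid local systems of rank $7$ with
monodromy group $G_2$ and realized them in the cohomology of families of
hypersurfaces over $S$. For one of these systems, $\V$, the local monodromy
at $\infty$ has each seventh root of unity as an eigenvalue.

Dettweiler and Schmidt \cite{DS} descend the reduction of $\V$ modulo a
prime $\ell\ne2,3,7,11,13$ to a sheaf $\bar\V_\QQ$ on $S_\QQ$. Their main
theorem (\cite{DS} Thm.~3.6) says that $G_\QQ$ acts on the stalk at
$s\in S(\QQ)$ through all of $G_2(\FF_\ell)$, provided that
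\begin{center}
(\dag)\quad\parbox[t]{12cm}{$\nu_p(s)$ is negative and prime to $7$, and
$\nu_q(s-1)$ is positive and prime to $\ell$, for some primes
$p,q\nmid14\ell$ with $p\equiv3$ or $5\bmod 7$.}
\end{center}
They deduce that the associated motive $M_s$ has Zariski dense $\ell$-adic
Galois image in $G_2$, over an extension of $K$ of degree at most $2$
(\cite{DS} Thm.~4.7).

Their proof goes twice through Kleidman's list \cite{Kleidman} of the
maximal subgroups of the finite groups of type $G_2$, a list which rests on
classification theorems for finite simple groups. It also uses the character
table of these groups, Katz's algorithm in characteristic $\ell$, the
Lang--Steinberg theorem, and Aschbacher's list of the maximal closed
subgroups of $G_2$.

\subsection*{Aim and results of the paper.}
We give a proof which needs none of these tools. It also covers
$\ell=11,13$, and it determines the whole $\ell$-adic image (see
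Prop.~\ref{monodromy}, Prop.~\ref{descent} and Thm.~\ref{main}):

\medskip\noindent{\bf Theorem~I.} {\it Let $\ell\ne2,3,7$. In a suitable
basis, the monodromy representation of $\V$ has image $G_2(\ZZ_\ell)$ and
extends uniquely to $\rho:\pi_1(S_\QQ)\to G_2(\ZZ_\ell)$. If $s$ satisfies
{\rm(\dag)}, the specialization $\rho^{(s)}:G_\QQ\to G_2(\ZZ_\ell)$ is onto.
In particular, $G_\QQ$ acts on $\bar s^*\bar\V_\QQ$ with image
$G_2(\FF_\ell)$.}

\medskip\noindent
No extension of $K$ is needed for the statement about motives (see
Thm.~\ref{motive}):

\medskip\noindent{\bf Theorem~II.} {\it For $\ell$ and $s$ as in Theorem~I,
$G_K$ acts on the $\ell$-adic realization of $M_s$ with image
$G_2(\ZZ_\ell)$. For every finite extension $k/K$, the image of $G_k$ is
Zariski dense in $G_2$.}

\medskip
The proof has two main ingredients. The first is an elementary argument,
uniform in $\ell\ge5$, that an irreducible subgroup of $G_2(\FF_\ell)$
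containing a short root element is the whole group. Two short root subgroups
in general position are normalized by a common one-dimensional torus. One
word of length three in them, together with its conjugate under an element
of this torus, already yields the unipotent radical of a parabolic subgroup.
The second ingredient is an explicit monodromy triple with integer entries.
With it, rigidity is needed only in characteristic $0$, and no question
about the field of coefficients arises.

The generation statement could be read off from \cite{Kleidman}; our purpose
is to prove it directly. The closest earlier work on it is that of Nesterov
\cite{Nesterov}, who classifies the pairs of short root subgroups of $G_2$
and the groups they generate. We do not use his results and have not compared
the proofs, and we claim no priority for facts about such pairs. The use of
inertia at two primes comes from the appendix to \cite{DR} by Dettweiler and
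Katz, and the use of a Frobenius element at $p$ to get irreducibility comes
from \cite{DS}. We keep both ideas and prove what we need of them. Descent
by linear rigidity is a known method, cf.\ \cite{SV}, and the lifting
argument in Cor.~\ref{lift} is modelled on Serre's for $\SL_2$ in
\cite{Serre} Chapter~IV.

\section{The sheaf and its monodromy}

\subsection{The basic objects.}\label{objects}
Let $\ell\ne2,3,7$ and $R=\ZZ[\zeta_7,\frac1{14\ell}]\subset\Ql$. Put
\[
\Phi=\prod_{i=1}^7X_i^{\alpha_i}(X_i-1)^{\beta_i}
\prod_{k=1}^6(X_{k+1}-X_k)^{\delta_k},
\]
\[
\alpha=(7,0,7,0,7,0,7),\qquad\beta=(13,5,0,5,0,5,0),\qquad
\delta=(11,3,1,13,5,9).
\]
Let $\mathcal U\subset\mathbb A^7_R$ be given by $X_i\ne0,1$ and
$X_{k+1}\ne X_k$, and let $\pi:\mathcal U\to S_R$ be the projection to
$t=X_7$. The $\mu_{14}$-covering ${\rm Hyp}:Y^{14}=\Phi$ of $\mathcal U$ and
the inclusion $\chi:\mu_{14}\to\Ql^\times$ define a Kummer sheaf
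$\mathcal L$. We start from the same result as \cite{DS} does, namely
\cite{DR} Thms.~1.3.1, 2.3.1 and 2.4.1:

\begin{quote}
The sheaf $\mathcal F={\rm R}^6\pi_!\mathcal L$ is lisse on $S_R$. It is an
extension of a lisse sheaf $\V_R$, pure of weight $6$, by a lisse subsheaf
of weights $\le5$. The restriction $\V$ of $\V_R$ to $S_{\bar\QQ}$ is
irreducible of rank $7$, and its local monodromies at $0,1,\infty$ have the
Jordan forms
\end{quote}
\begin{equation}\label{jordan}
{\rm diag}(-1,-1,-1,-1,1,1,1),\qquad
{\bf U}(3)\oplus{\bf U}(2)\oplus{\bf U}(2),\qquad
{\rm diag}(1,\zeta_7,\dots,\zeta_7^6).
\end{equation}
Here ${\bf U}(n)$ is a unipotent Jordan block of size $n$.

Let $V$ have the basis $e_0,e_1,e_2,e_3,e_1',e_2',e_3'$, with coordinates
$x_0,x_i,x_i'$. Over $\ZZ[\frac16]$, the Chevalley group $G_2$ is the common
stabilizer of the Dickson form
\[
f=x_0\wedge\sum_{i=1}^3x_i\wedge x_i'+x_1\wedge x_2\wedge x_3
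+x_1'\wedge x_2'\wedge x_3'
\]
and of the symmetric form whose nonzero values on the basis are
$(e_0,e_0)=-2$ and $(e_i,e_i')=1$, cf.\ \cite{Aschbacher}. It contains
$\SL_3$, acting naturally on the $e_i$ and dually on the $e_i'$. It also
contains the involution $\iota$ with $e_i\leftrightarrow e_i'$ and
$e_0\mapsto-e_0$. Let $\lambda_i$ be the weight of $e_i$, so that
$\lambda_1+\lambda_2+\lambda_3=0$. The roots $\lambda_i$, $-\lambda_i$ and
$\lambda_i-\lambda_j$ have the root vectors
\[
\begin{array}{rl}
E_i:&e_i'\mapsto e_0\mapsto2e_i,\quad e_j\mapsto e_k',\quad e_k\mapsto-e_j',\\[2pt]
F_i=-\iota E_i\iota:&e_i\mapsto e_0\mapsto2e_i',\quad e_k'\mapsto e_j,\quad
e_j'\mapsto-e_k,\\[2pt]
E_{ij}:&e_j\mapsto e_i,\quad e_i'\mapsto-e_j'.
\end{array}
\]
In the first two lines $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Basis
vectors whose image is not given are sent to $0$.

We use the following standard facts about $G_2(\FF_\ell)$ for $\ell\ge5$.
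The first three come from the Bruhat decomposition and the commutator
formula; see \cite{Carter} and \cite{Steinberg}.
\begin{itemize}
\item[(a)] The group is generated by the root subgroups of the simple roots
$\lambda_1,\lambda_2-\lambda_1$ and of their negatives. It is transitive on
ordered pairs of non-orthogonal isotropic lines.
\item[(b)] The stabilizer of $e_1$ is $Q\rtimes\SL_2$, where $\SL_2$ has the
root vectors $E_{23},E_{32}$ and $Q$ has the root vectors
$F_2,F_3,E_1,E_{12},E_{13}$. The commutator subgroup and the centre of $Q$
are the abelian groups
\[
A=\exp\langle E_1,E_{12},E_{13}\rangle,\qquad
Z=\exp\langle E_{12},E_{13}\rangle.
\]
This $\SL_2$ commutes with $E_1$ and $F_1$. Both $Q/A$ and $Z$ are natural
modules for it, and $V$ is the sum of two natural and three trivial modules.
\item[(c)] The other maximal parabolic subgroup contains $U\rtimes\SL_2$,
where $\SL_2$ has the standard root vectors $E_1,F_1$ and $U$ has the root
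vectors $E_{12},F_2,E_3,E_{31},E_{32}$. The quotient $U/[U,U]$ is the
irreducible module of binary cubic forms, with highest weight vector $E_{12}$
and lowest weight vector $E_{31}$.
\item[(d)] The adjoint module is irreducible.
\end{itemize}
For an isotropic vector $v\ne0$, we write $Q(v)\supset A(v)\supset Z(v)$ for
the corresponding subgroups of its stabilizer. They depend only on the line
through $v$.

\subsection{Subgroups containing a short root element.}
A {\sl short root element} of $G_2(\FF_\ell)$ is a conjugate of an element
of $A\setminus Z$. So it is $\exp N$, where $N=g(aE_1+\xi)g^{-1}$ with
$a\neq0$ and $\xi\in\langle E_{12},E_{13}\rangle$. Put $v_N=a\,ge_1$. Then
\begin{equation}\label{square}
N^2=2(v_N,\,\cdot\,)\,v_N,\qquad N^3=0,\qquad{\rm rk}\,N=4,
\end{equation}
so the Jordan blocks have sizes $3,2,2$. The vector $v_N$ depends only on
$N$: its line is $\im N^2$, and the stabilizer of $\FF_\ell e_1$ acts on
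this line and on $A/Z$ by the same character $\lambda_1$. As $\FF_\ell$ is a
prime field, a group containing $\exp N$ contains $\exp(rN)$ for all
$r\in\FF_\ell$.

\begin{prop}\label{generation}
Let $\ell\ge5$ be a prime. If $H\le G_2(\FF_\ell)$ is irreducible on $V$ and
contains a short root element, then $H=G_2(\FF_\ell)$.
\end{prop}

\proof
It is enough to show that $H$ contains some $A(v)$. For then irreducibility
gives $h\in H$ with $(v,hv)\ne0$. By (a), a conjugate of $H$ contains
$A(e_1)$ and $A(e_1')$, and these two groups generate $G_2(\FF_\ell)$. We
replace $H$ by conjugates without further mention.

\medskip\noindent{\bf (i) A normal form.}
To a short root element $\exp N$ we attach the alternating form
$b_N=(N\,\cdot\,,\,\cdot\,)+2f(v_N,\,\cdot\,,\,\cdot\,)$. For
$N=E_1+a_2E_{12}+a_3E_{13}$ it is
\begin{equation}\label{form}
b_N=3\,x_2\wedge x_3+(a_2x_2+a_3x_3)\wedge x_1'.
\end{equation}
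In particular, $b_N$ is never zero. For short root elements
$\exp N,\exp N'$ in $H$, call $(N,N')$ a {\sl good pair} if $v_{N'}$ lies
neither in $v_N^\perp$ nor in the radical of $b_N$.

We show that good pairs exist. The short root elements of $H$ generate a
normal subgroup $H_0$ which is not diagonalizable. Since $7$ is prime, $H_0$
is irreducible by Clifford's theorem. Fix a short root element $\exp N\in H$,
and let $\Omega$ be the set of all $v_{N'}\notin v_N^\perp$ with
$\exp N'\in H$. It is nonempty because $H$ is irreducible. Let $w\in\Omega$
and let $\exp M\in H$ be a short root element. The polynomial
$r\mapsto(v_N,\exp(rM)w)$ is nonzero of degree $\le2$, so $\exp(rM)w$ lies in
$\Omega$ for at least $\ell-2\ge3$ values of $r$. By interpolation it lies in
the span of $\Omega$ for every $r$. This span is therefore $H_0$-stable and
equal to $V$. Hence $\Omega$ is not contained in the radical of $b_N$.

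By (a), a good pair can be conjugated and rescaled to $N=E_1+\xi$,
$N'=F_1+\xi'$ with $\xi\in\langle E_{12},E_{13}\rangle$ and
$\xi'\in\langle E_{21},E_{31}\rangle$. Then $v_N=e_1$ and $v_{N'}=-e_1'$,
and \eqref{form} shows that $\xi\ne0$. Using the group $\SL_2$ of (b), and
then its subgroup $\exp(\FF_\ell E_{32})$ which fixes $E_{12}$, we reach
\[
N=E_1+E_{12},\qquad N'=F_1+cE_{21}+dE_{31},\qquad cd=0.
\]
Here $\tr(NN')=6+2c$. So the parameter $c$ of any good pair is given by
\begin{equation}\label{invariant}
c+3=-\frac{\tr(NN')}{2\,(v_N,v_{N'})}.
\end{equation}

When $c\ne0$, the two maps are
\begin{equation}\label{table}
\begin{array}{rllll}
N:&e_1'\mapsto e_0-e_2',&e_3\mapsto-e_2',&e_0\mapsto2e_1,&e_2\mapsto e_1+e_3',\\[2pt]
N':&e_1\mapsto e_0+ce_2,&e_3'\mapsto e_2,&e_0\mapsto2e_1',&e_2'\mapsto-e_3-ce_1'.
\end{array}
\end{equation}
In this case $\theta(r)={\rm diag}(r,1,r^{-1})\in\SL_3$ conjugates $N$ to
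$rN$ and $N'$ to $r^{-1}N'$. So a monomial in $N$ and $N'$ has trace $0$
unless both occur equally often. The map $NN'$ kills $e_2,e_3,e_1'$, and it
has trace $c+3$ and determinant $2$ on each of $\langle e_1,e_3'\rangle$ and
$\langle e_0,e_2'\rangle$. Together with \eqref{square}, this gives
\begin{equation}\label{traces}
\tr\big((NN')^2\big)=2(c+3)^2-8,\qquad\tr(N^2N'^2)=4.
\end{equation}

\noindent{\bf (ii) We may assume $c\ne\pm1$.}
Suppose $c=\pm1$, and put $N''=\exp(N')N\exp(-N')$. Then
$v_{N''}=e_1+e_0+ce_2+e_1'$. We have $(v_N,v_{N''})=1$ and
$b_N(v_{N''},e_3)=3c\neq0$, so $(N,N'')$ is good. Moreover,
\[
\tr(NN'')=\tr(N^2N'^2)-\tr\big((NN')^2\big)=12-2(c+3)^2.
\]
By \eqref{invariant}, the new pair has the parameter $c^2+6c\in\{7,-5\}$.
This differs from $\pm1$ because $\ell\ge5$.

\medskip\noindent{\bf (iii) The case $c=0$.}
Both $u=\exp N$ and $u'=\exp(-N')$ lie in the group $U\rtimes\SL_2$ of (c).
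Modulo $[U,U]$ they are $(X^3,\tau)$ and $(aY^3,\tau')$ for some $a$, where
$\tau$ and $\tau'$ are the substitutions $Y\mapsto X+Y$ and $X\mapsto X-Y$.
These satisfy $\tau\tau'\tau=\tau'\tau\tau'$. The cubic forms belonging to
$uu'u$ and $u'uu'$ are
\[
X^3+a(X+Y)^3-Y^3\qquad\text{and}\qquad aY^3+(X-Y)^3+aX^3.
\]
Their difference $3XY\big((a+1)X+(a-1)Y\big)$ is nonzero. So the image of
$H\cap U$ in $U/[U,U]$ is a nonzero subspace stable under
$\langle\tau,\tau'\rangle=\SL_2(\FF_\ell)$, and is therefore everything. As
$U$ is nilpotent, we get $H\supseteq U\supseteq A(e_3)$.

\medskip\noindent{\bf (iv) The case $c\ne0,\pm1$.}
Put $m=c+1$ and
\[
y=\exp(N)\exp(-2mN')\exp(N)\in H,\qquad w=m(e_1'-e_3)-c(e_1+e_3').
\]
The involution $\sigma=\theta(-1)$ inverts $y$, and $w$ is isotropic. With
$w'=w+me_1$, we read off from \eqref{table} that
\[
\exp(\pm N)w=w'\pm me_0,\qquad N'w'=e_0,\qquad
\exp(-2mN')(w'+me_0)=w'-me_0.
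\]
Hence $y$ fixes $w$. By \eqref{traces},
\[
\tr y=7-4m(6+2c)+16m^2=8c^2-1.
\]
By (b), the image $\bar y$ of $y$ in the quotient $\SL_2$ of the stabilizer
of $w$ has trace $\frac12(\tr y-3)=4c^2-2\ne\pm2$. So $\bar y$ is semisimple
and has no eigenvalue $1$, and $1$ is a triple eigenvalue of $y$.

On the other hand, $y$ fixes only a line. Indeed, if its conjugate
$\exp(2N)\exp(-2mN')$ fixes $v$, then
\[
(\exp(-2N)-1)v=(\exp(-2mN')-1)v\ \in\ \im N\cap\im N'=\FF_\ell e_0,
\]
and this vector determines $v$, because $\ker N\cap\ker N'=0$.

Thus the unipotent part $y_1$ of $y$ is nontrivial. It is a power of $y$,
and it lies in $Q(w)$ since $\bar y$ is semisimple. It commutes with $y$,
which has no nontrivial fixed point on $Q(w)/A(w)$ or on $Z(w)$. Therefore
$y_1\in A(w)\setminus Z(w)$. Since $\theta(2)$ normalizes
$\langle\exp N,\exp N'\rangle$, the element $y_2=\theta(2)y_1\theta(2)^{-1}$
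lies in $H$ as well. Both $y_1$ and $y_2$ are inverted by $\sigma$.

Now $\exp F_2$ sends $w$ and $2\,\theta(2)w$ to the independent vectors
$me_1'-ce_3'$ and $me_1'-4ce_3'$. An element of
$\SL(\langle e_1,e_3\rangle)\le\SL_3$ moves their lines to those of $e_1'$
and $e_3'$. Both transformations commute with $\sigma$. So we may assume
\[
\log y_1\in\langle F_1,E_{21},E_{31}\rangle,\qquad
\log y_2\in\langle F_3,E_{23},E_{13}\rangle,
\]
with nonzero coefficients at $F_1$ and $F_3$. The coefficients at $E_{31}$
and $E_{13}$ vanish, because $\sigma$ fixes these root vectors and inverts
$y_1,y_2$. Hence $y_1$ and $y_2$ lie in $Q(e_2)$ and generate it modulo its
commutator subgroup. It follows that $H\supseteq Q(e_2)\supseteq A(e_2)$.
\Endproof

From now on, let $N=E_1+E_{12}$ and $g_1=\exp N$, viewed as integer matrices.

\begin{cor}\label{lift}
Let $H\le G_2(\ZZ_\ell)$ be a closed subgroup which is irreducible modulo
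$\ell$ and contains a $G_2(\ZZ_\ell)$-conjugate of $g_1$. Then
$H=G_2(\ZZ_\ell)$.
\end{cor}

\proof
We may assume $g_1\in H$. By Prop.~\ref{generation}, $H$ maps onto
$G_2(\FF_\ell)$. For $j\ge1$, let $\Gamma_j$ be the kernel of reduction
modulo $\ell^j$. Then $\Gamma_j/\Gamma_{j+1}$ is the adjoint module, and the
image of $H\cap\Gamma_j$ is a submodule. This submodule is nonzero, since
$g_1^{\ell^j}\equiv1+\ell^jN\bmod\ell^{j+1}$, so it is everything by (d).
Hence $H$ is dense.
\Endproof

\subsection{Computation of the monodromy of $\V$.}
Let $\gamma_0,\gamma_1,\gamma_\infty$ be the usual topological generators of
$\pi_1(S_{\bar\QQ})$, with product $1$. We use the rigidity criterion
\cite{Katz} Thm.~1.1.2, over $\Ql\cong\mathbb C$. It says that if an
irreducible triple in $\GL_n$ has product $1$ and its centralizer dimensions
add up to $n^2+2$, then every triple with product $1$ and the same Jordan
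forms is simultaneously conjugate to it. For \eqref{jordan}, the sum is
$25+19+7=7^2+2$.

\begin{prop}\label{monodromy}
In a suitable basis, the monodromy representation $\rho_\V$ sends
$\gamma_0,\gamma_1,\gamma_\infty$ to
\[
g_0=\iota,\qquad g_1=\exp(E_1+E_{12}),\qquad g_\infty=(g_0g_1)^{-1}.
\]
Its image is $G_2(\ZZ_\ell)$.
\end{prop}

\proof
The involution $g_0$ has trace $-1$, and $g_1$ has blocks of sizes $3,2,2$.
By the first line of \eqref{table}, $g_0g_1$ cyclically permutes the
$\ZZ$-basis
\[
e_3',\quad e_3,\quad e_3'-e_2,\quad-e_1'-e_2',\quad e_0-e_1-e_1',\quad
e_2-e_1,\quad e_2'+e_3.
\]
So the triple has the Jordan forms \eqref{jordan}, and rigidity gives the
first claim.

By Cor.~\ref{lift}, it remains to check irreducibility modulo $\ell$. Let
$W$ be stable under $\iota$ and $N$. Then so is $W^\perp$, and one of the two
contains $e_1$ by \eqref{square}. That one also contains
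$-N\iota N\iota e_1-3e_1=e_3'$, and hence the whole basis above.
\Endproof

\subsection{Descent to $S_\QQ$.}
We first note that
\begin{equation}\label{normalizer}
N_{\GL_7(\Ql)}\big(G_2(\ZZ_\ell)\big)=G_2(\ZZ_\ell)\times\Ql^\times.
\end{equation}
Indeed, an element $B$ of the left side normalizes the Zariski closure $G_2$,
which has trivial centre and only inner automorphisms. After scaling we may
thus assume $B\in G_2(\Ql)$. Next, $B$ normalizes the $\ZZ_\ell$-span of
$G_2(\ZZ_\ell)$, which is $M_7(\ZZ_\ell)$ by Burnside's theorem and
Nakayama's lemma. So $\mu B\in\GL_7(\ZZ_\ell)$ for some scalar $\mu$. Since
$B$ fixes the two forms, $\mu^2$ and $\mu^3$ lie in $\ZZ_\ell^\times$, and
then so does $\mu$.

\begin{prop}\label{descent}
There is a unique continuous homomorphism
$\rho:\pi_1(S_\QQ)\to G_2(\ZZ_\ell)$ extending $\rho_\V$. Its restriction to
$\pi_1(S_K)$ factors through a representation $\rho_R$ of $\pi_1(S_R)$. The
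Tate twist $\V_R(3)$ has the monodromy representation
$\rho_R\otimes\varepsilon$, for a character $\varepsilon$ which is trivial on
$\pi_1(S_{\bar\QQ})$.
\end{prop}

\proof
Let $\gamma\in\pi_1(S_\QQ)$. By the branch cycle argument (\cite{MM}
Chapter~I.2), $\gamma\gamma_i\gamma^{-1}$ is conjugate in
$\pi_1(S_{\bar\QQ})$ to $\gamma_i^a$, where $a\in\hat\ZZ^\times$ is given by
the cyclotomic character. Such powers preserve the Jordan forms
\eqref{jordan}. By rigidity, Schur's lemma and \eqref{normalizer}, there is
exactly one $\rho(\gamma)\in G_2(\ZZ_\ell)$ with
\begin{equation}\label{intertwine}
\rho_\V(\gamma x\gamma^{-1})=\rho(\gamma)\rho_\V(x)\rho(\gamma)^{-1}
\qquad\text{for all }x\in\pi_1(S_{\bar\QQ}).
\end{equation}
By uniqueness, $\rho$ is a homomorphism extending $\rho_\V$, and the only
one. It is continuous because its graph is closed and the groups are compact.

Since $S_R$ is normal, $\pi_1(S_K)$ maps onto $\pi_1(S_R)$. So the monodromy
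representation of $\V_R(3)$ takes values in the group \eqref{normalizer}.
Let $\rho_R$ and $\varepsilon$ be its two components. On $\pi_1(S_K)$, the
map $\rho_R$ satisfies \eqref{intertwine} and hence agrees with $\rho$.
\Endproof

\begin{rem}\label{same}
The reduction of $\rho$ modulo $\ell$ gives the sheaf $\bar\V_\QQ$ of
\cite{DS}. Indeed, the reduction of $\rho_\V$ is absolutely irreducible, so
it does not depend on the lattice. It has only one extension to
$\pi_1(S_\QQ)$ with values in $G_2(\FF_\ell)$, since this group has trivial
centre.
\end{rem}

\section{Specializations of $\rho$}

For $s\in S(\QQ)$, let $\rho^{(s)}$ be the composite of $\rho$ with the map
$G_\QQ\to\pi_1(S_\QQ)$ induced by $s$.

\subsection{The image of inertia.}
For $i=1$ put $z=t-1$, and for $i=\infty$ put $z=1/t$.

\begin{lem}\label{inertia}
Let $r\nmid14\ell$ be a prime with $n=\nu_r(z(s))>0$. Then the image under
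$\rho^{(s)}$ of an inertia group $I_r$ is topologically generated by a
$G_2(\ZZ_\ell)$-conjugate of $g_i^n$.
\end{lem}

\proof
Let $\mathcal O$ be the ring of Witt vectors of $\bar\FF_r$, and put
$L=\mathcal O[1/r]$, so that $G_L=I_r$. An embedding $R\to\mathcal O$ gives a
morphism from $D=\Spec\mathcal O[[z]][1/z]$ to $S_R$. By Abhyankar's lemma
(\cite{SGA1} XIII Cor.~5.3), the connected finite \'etale covers of $D$ are
obtained by adjoining $z^{1/e}$ with $r\nmid e$. Thus
$\pi_1(D)=\prod_{r'\ne r}\ZZ_{r'}(1)$. These covers stay connected over
$\bar L((z))$. So $\rho_R(\pi_1(D))$ is the local monodromy group of $\V$ at
$i$, which is topologically generated by a conjugate of $g_i$.

The point $s:\Spec L\to S_R$ factors through $D$ by $z\mapsto z(s)$. Now
$z(s)$ is $r^n$ times a unit, and units of $\mathcal O$ have roots of every
order prime to $r$. Hence $I_r\to\pi_1(D)$ is the $n$th power of the tame
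character, and its image is the subgroup of $n$th powers.
\Endproof

\subsection{Computation of the image of $\rho^{(s)}$.}
We can now finish the proof of Theorem~I.

\begin{thm}\label{main}
Let $\ell\ne2,3,7$, and let $s\in\QQ\setminus\{0,1\}$ satisfy {\rm(\dag)}.
Then $\rho^{(s)}(G_\QQ)=G_2(\ZZ_\ell)$, and $G_\QQ$ acts on
$\bar s^*\bar\V_\QQ$ with image $G_2(\FF_\ell)$.
\end{thm}

\proof
Let $H$ be the image of $\rho^{(s)}$. By Lem.~\ref{inertia} and (\dag), $H$
contains a conjugate $u$ of $g_1$, and $\rho^{(s)}(I_p)$ is generated by a
conjugate $g$ of $g_\infty$. The order $7$ of $g$ is prime to $p$, so a
Frobenius element at $p$ gives $h\in H$ with $hgh^{-1}=g^p$.

On $V\otimes\bar\FF_\ell$, the element $g$ has seven distinct eigenvalues.
Let $V_1$ be its fixed line. The other six eigenlines span $V_1^\perp$, and
$h$ permutes them transitively, since $p$ is a primitive root modulo $7$. So
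a proper nonzero $H$-stable subspace can only be $V_1$ or $V_1^\perp$. If one
of them is stable, then both are, and $u$ has a Jordan block of size $1$
modulo $\ell$. But its blocks have sizes $3,2,2$. Hence $H$ is irreducible
modulo $\ell$. Now apply Cor.~\ref{lift} and Rem.~\ref{same}.
\Endproof

\section{The motives $M_s$}

\subsection{The $\ell$-adic realization.}
Let $s\in S(\QQ)$. Take a $\mu_{14}$-equivariant smooth projective
compactification $X_s$ of the fibre ${\rm Hyp}_s$ over $K$, whose boundary
$\bigcup D_j$ has simple normal crossings. The motive $M_s$ of \cite{DS} is
the motive for motivated cycles given by the $\chi$-part of
$\ker\big(\mathfrak h^6(X_s)\to\bigoplus\mathfrak h^6(D_j)\big)(3)$. By the
weight spectral sequence, the kernel realizes to the weight $6$ quotient of
$H^6_c({\rm Hyp}_s)$. So the $\ell$-adic realization is
$H_\ell(M_s)=\bar s^*\V_R(3)$.

It remains to determine the character $\varepsilon$ of Prop.~\ref{descent}.
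In \cite{DS} Lem.~4.6, its order is bounded by restricting the Poincar\'e
pairing to $H_\ell(M_s)$. Since that pairing matches the $\chi$-part with the
$\chi^{-1}$-part, we argue differently and compute $\varepsilon$ at infinity.
For Jacobi sums in the local monodromy of middle convolutions in general, see
\cite{Det}.

\begin{lem}\label{character}
The character $\varepsilon$ is trivial.
\end{lem}

\proof
Being geometrically trivial, $\varepsilon$ comes from a character of $G_K$.
The section $t=-1$ of $S_R$ shows that this character is unramified over $R$.
By Chebotarev's theorem, it suffices to show that it is trivial on the
Frobenius of each finite residue field $\kappa$ of $R$. We work over
$\kappa$, and note that $|\kappa|\equiv1\bmod14$.

Substitute $X_i=Y_i/z$ with $Y_7=1$. The degree $98$ of $\Phi$ is divisible
by $14$, so $\mathcal L$ is also the Kummer sheaf of
$\prod Y_i^{\alpha_i}(Y_i-z)^{\beta_i}\prod(Y_{k+1}-Y_k)^{\delta_k}$. In
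these coordinates, $\pi$ extends across $z=0$ as a smooth affine morphism,
and $\mathcal L$ extends as a lisse sheaf. For an affine morphism,
${\rm R}\pi_!$ is left exact for the perverse $t$-structure (\cite{BBD}
Cor.~4.1.2). Hence ${\rm R}^6\pi_!\mathcal L$ has no nonzero section
supported at $z=0$. Its stalk there thus injects into the invariants
$\mathcal F^I$ of the inertia group $I$ at $z=0$.

The coordinates $T_k=Y_k/Y_{k+1}$ identify the fibre over $z=0$ with $S^6$.
Our function becomes $\prod T_k^{d_k}(1-T_k)^{\delta_k}$, where
$d_k=\sum_{i\le k}(\alpha_i+\beta_i)+\sum_{i<k}\delta_i$. Modulo $14$,
\[
d=(6,8,4,10,2,12),\qquad\delta=(11,3,1,13,5,9),\qquad
d+\delta=(3,11,5,9,7,7).
\]
View $\chi$ as a character of $\kappa^\times$, and let $\mathfrak g(a)$ be
the Gauss sum of $\chi^a$. By the K\"unneth and trace formulas, the stalk is
a line on which the geometric Frobenius acts by a product of six Jacobi sums:
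\[
\prod_{k=1}^6\frac{-\,\mathfrak g(d_k)\,\mathfrak g(\delta_k)}
{\mathfrak g(d_k+\delta_k)}=|\kappa|^3.
\]
To evaluate the product, use
$\mathfrak g(a)\mathfrak g(-a)=\chi(-1)^a|\kappa|$. Each list consists of
three pairs $\pm a$, with $a$ even in the first list and odd in the other two.

On the $I$-invariants of a lisse sheaf of weights $\le5$, the Frobenius
eigenvalues have absolute value at most $|\kappa|^{5/2}$ (\cite{WeilII}
Lemme~1.8.1). So our line maps injectively to $\V_R^I$, and Frobenius fixes a
nonzero vector of $\V_R(3)^I$.

The covers of $D$ in the proof of Lem.~\ref{inertia} also stay connected over
$\bar\kappa((z))$. So $\rho_R(I)$ is generated by a conjugate $g$ of
$g_\infty$, and $\V_R(3)^I$ is the fixed line of $g$. Let $\varphi$ be a
Frobenius element at $z=0$. Then $\rho_R(\varphi)$ commutes with $g$, because
$|\kappa|\equiv1\bmod7$. Being orthogonal, it has inverse eigenvalues on the
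eigenlines of $g$ for $\zeta_7^j$ and $\zeta_7^{-j}$. As its determinant is
$1$, it acts trivially on the fixed line. Therefore $\varepsilon(\varphi)=1$.
\Endproof

\subsection{The Galois action on $H_\ell(M_s)$.}
Theorem~II now follows.

\begin{thm}\label{motive}
Let $\ell$ and $s$ be as in Thm.~\ref{main}. Then $G_K$ acts on $H_\ell(M_s)$
through $\rho^{(s)}$, with image $G_2(\ZZ_\ell)$. For every finite extension
$k/K$, the image of $G_k$ is Zariski dense in $G_2(\Ql)$.
\end{thm}

\proof
By Prop.~\ref{descent} and Lem.~\ref{character}, the action is the
restriction of $\rho^{(s)}$. Since $K/\QQ$ is abelian and $G_2(\FF_\ell)$ is
perfect, $G_K$ still maps onto $G_2(\FF_\ell)$. It also contains $I_q$, so
its image is $G_2(\ZZ_\ell)$ by Cor.~\ref{lift}. The image of $G_k$ has
finite index in this group, and is therefore Zariski dense in the connected
group $G_2$.
\Endproof

\begin{rem}
The consequences for motivic Galois groups in \cite{DS} Cor.~4.8 and
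Thm.~4.10 are drawn there from this density statement. We do not repeat those
deductions.
\end{rem}

\end{document}
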